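\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\R{\mathbb R}
\def\T{\mathbb T}

\title{Staircasing and freezing for higher-order perturbations\\ of the Perona--Malik equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The gradient flows of the singular perturbations of order $k\ge2$ of the one-dimensional Perona--Malik functional are studied in the presence of an additive noise, which may be as small as $\exp(-\e^{-1/6})$. The solutions are shown to be compact, and their limits solve a forward diffusion equation whose flux vanishes wherever the slope exceeds a threshold $p_k$. For De Giorgi's fourth-order regularization this threshold is exactly the critical slope $1$. As a consequence, for every $C^1$ datum the whole family converges in probability in the region where the initial slope is above the threshold, for an explicit time. There the solutions tend to the datum, while their derivatives tend to zero. For continuous data with no slopes in $(0,p_k]$ in modulus, convergence holds everywhere and for all times.
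\end{abstract}

\section{Introduction}

The diffusion model of Perona and Malik \cite{PM} reads, in one dimension,
\begin{equation}\label{PM}
\partial_tu=\big(\phi'(u')\big)',\qquad \phi(p):=\tfrac12\log(1+p^2).
\end{equation}
It is forward parabolic where $|u'|<1$ and backward parabolic where $|u'|>1$. In spite of this, its numerical approximations behave stably, a fact known as the Perona--Malik paradox \cite{K}. A natural way to give a meaning to \eqref{PM} is to consider the gradient flows of
\begin{equation}\label{E}
E_\e(u):=\int_0^1\Big(\phi(u')+\frac{\e^{2k-2}}2|u^{(k)}|^2\Big)dx,\qquad k\ge2,
\end{equation}
and let $\e\to0$. For $k=2$, De Giorgi \cite{DG} conjectured that for every smooth compactly supported datum these flows converge almost everywhere. The computations of Bellettini, Fusco and Guglielmi \cite{BFG} suggest what the limit should be in the backward region: a fine staircase forms at once, and the macroscopic profile then does not move.

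The static side of this picture is well developed. Suitable scalings of \eqref{E} $\Gamma$-converge to free-discontinuity energies in which a jump of size $z$ costs a multiple of $|z|^{1/k}$. This is due to Bellettini and Fusco \cite{BF} for $k=2$, and to Braides and Fonseca \cite{BrFo} for all $k$, following work of Solci \cite{S}. For $k=2$, Gobbino and Picenni \cite{GP} have described the staircases formed by minimizers in the presence of a fidelity term. They point out that a rigorous dynamic counterpart is a challenging problem, and that global minimization cannot detect the critical slope.

Much less is known about the evolution. Caselli, Freguglia and Picenni \cite{CFP} have recently proved De Giorgi's conjecture up to subsequences. They also show that the limits satisfy the maximum principle, that for transcritical data they are not global Lipschitz solutions of \eqref{PM}, and that some slightly supercritical data lose almost all their energy in a vanishing time along a sequence $\e_n\to0$. The identification of the limit in the backward region is left open. For the Cahn--Hilliard equation, the limit has been identified in \cite{BBMN} for energetically well-prepared data, a condition that excludes smooth data in the backward region.

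In this paper we determine the limit in the backward region when the flow is subject to a very small random forcing, which one may think of as a round-off error. For $k=2$ and $f\in C^1$ we prove that there is a time $t_*>0$ such that, in probability,
\begin{equation}\label{intro}
u_\e\to f\quad\hbox{and}\quad u_\e'\to0\qquad\hbox{in measure on }\{|f'|>1\}\times(0,t_*).
\end{equation}
The two limits together express staircasing and freezing. No subsequence is extracted, and the datum is not prepared in any way. If $f$ is monotone, then $t_*=+\infty$. Moreover, for every datum the measure of the set where $|u_\e'|>1+\eta$ tends to zero on bounded time intervals. The statement \eqref{intro} also holds for every $k\geq3$, with $1$ replaced by a constant $p_k$.

The noise enters only in showing that, for most times, the second variation of $E_\e$ along the flow is almost nonnegative at the scale $\e$. The rest of the argument is deterministic. Its main ingredient is a destabilizing perturbation, valid for all $k$, which is modeled on the scaling of the optimal jump profiles of \cite{BrFo}. Combined with the identity
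\begin{equation}\label{magic}
p^2\phi''(p)+p\,\phi'(p)=2\phi'(p)^2,
\end{equation}
it shows that a stable microstructure with large mean slope carries no flux. A comparison argument for the primitive of the limit then turns this information into freezing.

We do not settle De Giorgi's conjecture itself. The noise cannot be removed from \eqref{intro}, since without it an affine datum of slope larger than $1$ is a stationary solution. Furthermore, when both regimes are present, we do not prove that the limit is unique in the subcritical region. We also do not know whether one can take $p_k=1$ for $k\ge3$.

The results are stated in Section \ref{se-st}. Section \ref{se-pre} contains the time-independent analysis, and Section \ref{se-noise} the probabilistic estimate. The limit equation is derived in Section \ref{se-lim}, and its consequences for steep data are drawn in Section \ref{se-fr}.

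\section{Setting and main results}\label{se-st}

Let $\T:=\R/\mathbb Z$. We fix $k\ge2$ and $P\in\R$, and set $m:=k-1$. We write $u\in H^j_P$ (or $u\in L^2_P$) if $u-Px\in H^j(\T)$ (or $L^2(\T)$). Thus $P=0$ is the periodic case, while $P\ne0$ allows for monotone data. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ denote the norm and the scalar product in $L^2$ of one period. We define
$$
\mu_\e(u):=\phi'(u')+(-1)^m\e^{2m}u^{(2m+1)},\qquad D_\e(u):=u'\phi'(u')+\e^{2m}|u^{(k)}|^2 .
$$
The $L^2$-gradient of $E_\e$ is $-\mu_\e(u)'$, and we call $\mu_\e(u)$ the flux. Since $p\phi'(p)=p^2/(1+p^2)$, if $D_\e(u_\e)\to0$ in $L^1$ then $u'_\e\to0$ in measure.

Let $\{e_j\}_{j\in\mathbb Z}$ be the real Fourier basis of $L^2(\T)$, where $e_j$ has frequency $2\pi|j|$, and let $\beta_j$ be independent Brownian motions. We set
$$
B(t):=\sum_jb_j\beta_j(t)e_j,\qquad (1+|j|)^{-r}\le b_j\le(1+|j|)^{-2k-1},
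$$
for some fixed $r$. Almost surely $B\in C([0,+\infty);H^{2k}(\T))$. We study the solutions $u_\e$ of
\begin{equation}\label{eq}
du_\e=\mu_\e(u_\e)'\,dt+\sigma_\e\,dB,\qquad u_\e(0)=f_\e,
\end{equation}
for small $\e>0$, under the standing assumptions
\begin{equation}\label{hyp}
\exp(-\e^{-1/6})\le\sigma_\e\le\e^k,\qquad f_\e\in H^k_P,\quad f_\e\to f\hbox{ in }L^2,\quad \sup_\e E_\e(f_\e)<+\infty .
\end{equation}
The data $f_\e$ are deterministic. If $f\in H^k_P$, one can take $f_\e=f$.

We set $p_2:=1$. For $k\ge3$ we set $p_k:=2C_k$, where $C_k\ge1$ is the constant in Lemma \ref{tame}.

\begin{definition}\label{defK}\rm
For $u\in L^2_P$, let $\Omega(u)$ be the open set of points in a neighbourhood of which $u$ is strictly monotone and $p_k$-Lipschitz. Let $\mathcal K(u)$ be the set of $\mu\in C(\T)$ such that $|\mu|\le\frac12$, $\mu=0$ outside $\Omega(u)$, and, almost everywhere in $\Omega(u)$,
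$$
\mu\hbox{ lies between $0$ and $\phi'(u')$ if $k=2$},\qquad \mu\hbox{ lies between $0$ and $u'$ if $k\ge3$}.
$$
\end{definition}

The set $\mathcal K(u)$ is convex, is closed under uniform convergence, and contains $0$.

\begin{theorem}[compactness and limit equation]\label{th1}
Let $0<\e_n\le1/n$. Almost surely, the following statements hold for every $T>0$.

{\rm(i)} Every subsequence of $\{u_{\e_n}\}$ has a further subsequence converging in $C([0,T];L^2)$.

{\rm(ii)} If $u$ is the limit of such a subsequence, there exists $\mu\in L^2(0,T;H^1(\T))$ such that
\begin{equation}\label{limeq}
\partial_tu=\mu',\qquad u(0)=f,\qquad \mu(t)\in\mathcal K(u(t))\quad\hbox{for a.e. }t .
\end{equation}

{\rm(iii)} Along that subsequence, $\displaystyle\int_0^T\!\!\int_{\T\setminus\Omega(u(t))}D_{\e_n}(u_{\e_n})\,dx\,dt\to0$.

{\rm(iv)} If $k=2$, then $\big|\{(x,t)\in\T\times(0,T):|u'_{\e_n}|>1+\eta\}\big|\to0$ for every $\eta>0$.
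\end{theorem}

The proof of (i) does not use the lower bound on $\sigma_\e$, so that it extends the compactness theorem of \cite{CFP} to all orders also when $\sigma_\e=0$. The other statements do use it.

Now let $f\in C^1$ and $S:=\{x\in\T:|f'(x)|>p_k\}$. For $x\in S$, let $(a_x,b_x)\subset\R$ be the largest interval containing $x$ on which $f$ is monotone, and set
\begin{equation}\label{tf}
t_f(x):=2\min\Big\{\int_{a_x}^x|f(\xi)-f(x)|\,d\xi,\ \int_x^{b_x}|f(\xi)-f(x)|\,d\xi\Big\}.
\end{equation}
By the uniform continuity of $f'$ we have $\inf_St_f>0$. If $f$ is monotone on $\R$, then $t_f\equiv+\infty$.

\begin{theorem}[staircasing and freezing]\label{th2}
Let $f\in C^1$ and $S_t:=\{x\in S:t_f(x)>t\}$. Then, for every $T>0$,
$$
\sup_{0\le t\le T}\int_{S_t}|u_\e(t)-f|^2dx+\int_0^T\!\!\int_{S_t}D_\e(u_\e)\,dx\,dt\to0\qquad\hbox{in probability as }\e\to0 .
$$
\end{theorem}

\begin{theorem}[global convergence]\label{th3}
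Let $f$ be continuous and not constant. Assume that the points at which $f$ has an approximate derivative with $0<|f'|\le p_k$ form a Lebesgue-null set. Then, for every $T>0$,
$$
\sup_{0\le t\le T}\|u_\e(t)-f\|^2+\int_0^T\!\!\int_\T D_\e(u_\e)\,dx\,dt\to0\qquad\hbox{in probability as }\e\to0 .
$$
\end{theorem}

For $k=2$, Theorem \ref{th3} covers all smooth data with $f'>1$, all piecewise-affine data whose slopes are either zero or larger than $1$ in modulus, and Cantor-type functions.

\section{Preliminaries}\label{se-pre}

We will repeatedly use that $|\phi'|\le\frac12$, $-\frac18\le\phi''\le1$, and $p\phi'(p)\ge\phi'(p)^2$.

\subsection{Entire profiles}

At the scale $\e$ the flux is almost constant, so that $u_\e'$ is described by solutions of
\begin{equation}\label{ode}
(-1)^mV^{(2m)}+\phi'(V)=M\quad\hbox{on }\R,\qquad |M|\le\tfrac12 .
\end{equation}
If $V$ is a bounded solution, then all its derivatives are bounded in terms of $\|V\|_\infty$. We set
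$$
q(\chi_1,\chi_2):=\int_\R\big(\chi_1^{(m)}\chi_2^{(m)}+\phi''(V)\chi_1\chi_2\big)dy,\qquad q(\chi):=q(\chi,\chi),
$$
and we say that $V$ is {\em stable} if $q(\chi)\ge0$ for all $\chi\in C_c^\infty(\R)$. Differentiating \eqref{ode} gives $q(V',\chi)=0$ for all such $\chi$.

An optimal jump profile of size $z$ has width of order $z^{1/k}$ and slope of order $z^{1-1/k}$ (see \cite{BrFo}). Hence a relative change $\alpha$ of its slope goes with a relative change $\alpha/m$ of its width. In the next lemma we apply this deformation, with a slowly varying $\alpha$, to an arbitrary solution.

\begin{lemma}\label{dil}
Let $\alpha_0\in C_c^\infty(\R)$ with $\int\alpha_0=0$, and let $V$ be a bounded stable solution of \eqref{ode}. Then, for all $R\ge1$,
$$
\int_\R\alpha_0(y/R)^2\Big(2\phi'(V)^2-V\phi'(V)-|V^{(m)}|^2\Big)dy\ge-C,
$$
where $C$ depends only on $k$, $\alpha_0$ and a bound for $\|V\|_\infty$.
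\end{lemma}

\begin{proof}
Let $\alpha(y):=\alpha_0(y/R)$ and $X(y):=-\frac1m\int_{-\infty}^y\alpha$. Both functions are supported in an interval of length $O(R)$, and $\alpha^{(j)}=O(R^{-j})$, $X^{(j)}=O(R^{1-j})$. In the following expansions by Leibniz's rule, all integrands of order $1/R$ contribute $O(1)$. First,
$$
q(\alpha V)=\int\alpha^2\big(\phi''(V)V^2+|V^{(m)}|^2\big)dy+O(1).
$$
Next, we subtract $q(V',X\alpha V)=0$ and $q(V',X^2V')=0$, respectively, in order to cancel the terms with $\phi''$. We obtain
\begin{align*}
q(XV',\alpha V)&=\int\Big((XV')^{(m)}(\alpha V)^{(m)}-V^{(m+1)}(X\alpha V)^{(m)}\Big)dy\\
&=m\int X'\alpha\,\big(|V^{(m)}|^2-V^{(m+1)}V^{(m-1)}\big)dy+O(1),\\
q(XV')&=\int\Big(|(XV')^{(m)}|^2-V^{(m+1)}(X^2V')^{(m)}\Big)dy\\
&=\int|X'|^2\big(m^2|V^{(m)}|^2-m(m-1)V^{(m+1)}V^{(m-1)}\big)dy+O(1).
\end{align*}
Here the terms containing $X\alpha$, $X\alpha'$, $X^2$, $XX'$ and $XX''$ cancel exactly. An integration by parts replaces $-V^{(m+1)}V^{(m-1)}$ by $|V^{(m)}|^2$, up to $O(1)$. Since $X'=-\alpha/m$, we get
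$$
0\le q(\alpha V+XV')=\int\alpha^2\Big(\phi''(V)V^2+\Big(1-4+\frac{2m-1}m\Big)|V^{(m)}|^2\Big)dy+O(1).
$$
The coefficient of $|V^{(m)}|^2$ equals $-1-\frac1m\le-1$, and the claim follows from \eqref{magic}.
\end{proof}

The next estimate does not require stability. It is essential that the constant does not depend on $\|V\|_\infty$.

\begin{lemma}\label{tame}
There exists $C_k\ge1$ such that every solution of \eqref{ode} satisfies
$$
\int_0^R\phi'(V)^2dy\le\frac14\int_0^RV\phi'(V)\,dy+C_kM^2R+C_k\qquad\hbox{for all }R\in\mathbb N .
$$
\end{lemma}

\begin{proof}
Given $L\ge1$, we call an interval $J=[i,i+1]\subset[0,R]$, $i\in\mathbb Z$, {\em tame} if $\max_{j<2m}|V^{(j)}|\le L$ on $J$, and {\em wild} otherwise. Since $|V^{(2m)}|\le1$, on a wild interval $V$ differs by at most $1$ from a polynomial of degree less than $2m$ having a Taylor coefficient larger than $L/(2m)!$. As $L\to+\infty$ such polynomials diverge in measure on $J$. Since $\phi'(p)^2\to0$ and $p\phi'(p)\to1$ as $|p|\to\infty$, we can fix $L=L(k)$ such that
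\begin{equation}\label{wild}
\int_J\phi'(V)^2dy\le\frac1{16},\qquad\int_JV\phi'(V)\,dy\ge\frac12\qquad\hbox{for every wild }J .
\end{equation}

Fix an integer $N\ge64mL^2$. We group the tame intervals into clusters, by putting two consecutive ones in the same cluster if fewer than $N$ wild intervals lie between them. Let $[a,b]$ be the convex hull of a cluster. By Taylor's formula, $|V|\le A:=(L+1)e^N$ on $[a,b]$. We multiply \eqref{ode} by $V$ and integrate by parts $m$ times, which gives
$$
\int_a^bV\phi'(V)\,dy\le\int_a^bMV\,dy+2mL^2 .
$$
Since $MV\le\frac12V\phi'(V)+\frac12M^2(1+V^2)$, we deduce that
\begin{equation}\label{cluster}
\int_a^b\phi'(V)^2dy\le\int_a^bV\phi'(V)\,dy\le(1+A^2)M^2(b-a)+4mL^2 .
\end{equation}

Each cluster except the last is followed by at least $N$ wild intervals. By \eqref{wild} and the choice of $N$, the term $4mL^2$ is at most $\frac18$ of the integral of $V\phi'(V)$ over these intervals. On the wild intervals outside the convex hulls we have $\int_J\phi'(V)^2\le\frac18\int_JV\phi'(V)$. Summing these inequalities and \eqref{cluster}, we obtain the claim with $C_k:=\max\{1+A^2,4mL^2\}$.
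\end{proof}

For $k=2$ the stable profiles can be classified by a classical argument (compare \cite{CGS}).

\begin{lemma}\label{k2}
If $k=2$, every bounded stable solution of \eqref{ode} is a constant in $[-1,1]$.
\end{lemma}

\begin{proof}
Suppose that $w:=V'\not\equiv0$, and recall that $w''=\phi''(V)w$. Assume that $w(a)=0$, so that $w'(a)\ne0$. Let $\zeta_R$ be a cut-off function equal to $1$ on $[-R,R]$, with $\int|\zeta_R'|^2\le C/R$, and set $w_R:=w\zeta_R\mathbf 1_{(a,+\infty)}$. Then
$$
q(w_R)=\int_a^\infty w^2|\zeta_R'|^2dy\to0\qquad\hbox{as }R\to+\infty .
$$
By the Cauchy--Schwarz inequality for the nonnegative form $q$, we get $q(w_R,\chi)\to0$ for all $\chi\in C_c^\infty(\R)$. But $q(w_R,\chi)=-w'(a)\chi(a)$ for large $R$, a contradiction.

Hence $V$ is strictly monotone. Its limits $V_\pm$ at $\pm\infty$ are distinct solutions of $\phi'=M$, and multiplying \eqref{ode} by $V'$ gives $\int_{V_-}^{V_+}(\phi'(p)-M)\,dp=0$. This is impossible, because $\phi'=M$ has at most two solutions. Therefore $V$ is constant, and stability gives $\phi''(V)\ge0$; that is, $|V|\le1$.
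\end{proof}

\subsection{Sequences with bounded flux}

In this subsection $\e_n\to0$ and $u_n\in H^{2k}_P$. We write $v_n:=u_n'$, $\mu_n:=\mu_{\e_n}(u_n)$, $D_n:=D_{\e_n}(u_n)$, and we assume that
\begin{equation}\label{static}
\sup_n\big(E_{\e_n}(u_n)+\|\mu_n\|_{H^1}\big)<+\infty,\qquad u_n\rightharpoonup u\hbox{ in }L^2,\qquad\mu_n\to\mu\hbox{ uniformly}.
\end{equation}
We set $O:=\{\mu\ne0\}$. The energy bound and Poincar\'e's inequality give
\begin{equation}\label{apriori}
\|v_n-P\|_\infty\le\|v_n^{(m)}\|\le C\e_n^{-m}.
\end{equation}
In particular $\mu_n-\phi'(v_n)\to0$ in the sense of distributions, so that $|\mu|\le\frac12$.

\begin{lemma}\label{bound}
The sequence $\{v_n\}$ is uniformly bounded on compact subsets of $O$.
\end{lemma}

\begin{proof}
We use a doubling argument in the spirit of \cite{PQS}. Suppose that, along a subsequence, $|v_n(x_n^0)|\to+\infty$ with $x_n^0\to\bar x\in O$. Set $\rho_n(x):=\e_n|v_n(x)|^{1/(2m)}$ and $N_n:=\e_n^{-1/4}$. By \eqref{apriori}, $\rho_n\le C\e_n^{1/2}$.

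Starting from $x=x_n^0$, we replace $x$ by $\tilde x$ whenever there exists $\tilde x$ with $|\tilde x-x|\le N_n\rho_n(x)$ and $\rho_n(\tilde x)>2\rho_n(x)$. This procedure stops at some point $x_n$. Summing a geometric series gives $|x_n-x_n^0|\le N_n\rho_n(x_n)\to0$. Let $h_n:=|v_n(x_n)|\to+\infty$ and
$$
w_n(y):=\frac1{h_n}v_n\big(x_n+\rho_n(x_n)y\big).
$$
Then $|w_n(0)|=1$, $|w_n|\le4^m$ on $[-N_n,N_n]$, and
$$
(-1)^mw_n^{(2m)}=\mu_n\big(x_n+\rho_n(x_n)y\big)-\phi'(h_nw_n).
$$
The right-hand side is bounded. Hence a subsequence converges locally uniformly to a bounded function $w\in W^{2m,\infty}_{\rm loc}(\R)$, with $|w(0)|=1$ and $(-1)^mw^{(2m)}=\mu(\bar x)$ on $\{w\ne0\}$. On $\{w=0\}$ we have $w^{(2m)}=0$ almost everywhere.

Thus $w^{(2m)}$ has a constant sign and does not vanish identically. On the other hand, for a cut-off function $\zeta$ equal to $1$ near $0$ we have $\int w^{(2m)}\zeta(y/R)\,dy=O(R^{1-2m})\to0$ as $R\to+\infty$. This is a contradiction.
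\end{proof}

By Lemma \ref{bound}, $u$ is locally Lipschitz in $O$ and $v_n\rightharpoonup u'$ weakly$^*$ in $L^\infty_{\rm loc}(O)$. By the definition of $\mu_n$ and interpolation, the functions $\e_n^jv_n^{(j)}$, $j\le2m$, are locally bounded in $O$. Integrating by parts $m$ times, for $\zeta\in C_c^\infty(O)$ we get $\int\zeta\mu_nv_n=\int\zeta D_n+O(\e_n)$. Therefore
\begin{equation}\label{Dlim}
D_n\rightharpoonup\mu u'\quad\hbox{weakly$^*$ in }L^\infty_{\rm loc}(O),\qquad\mu u'\ge\mu^2\quad\hbox{a.e. in }O .
\end{equation}
The inequality follows from $D_n\ge\phi'(v_n)^2$ and $\phi'(v_n)\rightharpoonup\mu$.

For $k=2$, the first claim of the next proposition is \cite[Lemma 3.2]{CFP}, and we follow the idea of its proof.

\begin{proposition}\label{comp}
We have $\limsup_n\langle\mu_n',u_n-u\rangle\le0$. If in addition $u_n\to u$ strongly in $L^2$, then for every $\delta>0$ there exists a compact set $J\subset O$ such that $\limsup_n\int_{\T\setminus J}D_n\,dx\le\delta$.
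\end{proposition}

\begin{proof}
Write $\bar u_n:=u_n-Px$ and $\bar u:=u-Px$. Integrating by parts,
$$
\int_\T D_n\,dx=\int_\T\mu_nv_n\,dx=P\int_\T\mu_n\,dx-\langle\mu_n',\bar u_n\rangle .
$$
For $s>0$, the function $\mu^s:={\rm sign}(\mu)(|\mu|-s)_+$ has compact support in $O$. Hence $\int\mu^su'=P\int\mu^s-\langle(\mu^s)',\bar u\rangle$. As $s\to0$ we have $\mu^s\to\mu$ in $H^1$, and by \eqref{Dlim} monotone convergence applies to the left-hand side. We obtain
$$
\int_O\mu u'\,dx=P\int_\T\mu\,dx-\langle\mu',\bar u\rangle .
$$
Subtracting the two identities and using \eqref{Dlim}, for every compact $J\subset O$ we get
$$
-\langle\mu_n',u_n-u\rangle=\int_{\T\setminus J}D_n\,dx-\int_{O\setminus J}\mu u'\,dx+o(1).
$$
Both claims follow, since $D_n\ge0$ and the last integral is arbitrarily small for a suitable $J$.
\end{proof}

\subsection{Almost stable sequences}

We measure the instability of $u\in H^k_P$ at the scale $\e$ by
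$$
\Lambda_\e(u):=-\e^2\min\Big\{\int_\T\big(\phi''(u')|\psi'|^2+\e^{2m}|\psi^{(k)}|^2\big)dx:\ \psi\in H^k(\T),\ \|\psi\|=1\Big\}.
$$
Testing with constants gives $\Lambda_\e\ge0$, while the bound $\phi''\ge-\frac18$ gives $\Lambda_\e\le1$.

\begin{proposition}\label{stab}
Assume \eqref{static} and $\Lambda_{\e_n}(u_n)\to0$. Then $\mu\in\mathcal K(u)$. If $k=2$, we also have $v_n\to u'$ locally uniformly in $O$, with $|u'|\le1$ and $\mu=\phi'(u')$ in $O$.
\end{proposition}

\begin{proof}
Let $J\subset O$ be a compact interval, and let $x_n\in J$, $x_n\to x$. Up to a subsequence, the functions $y\mapsto v_n(x_n+\e_ny)$ converge in $C^{2m-1}_{\rm loc}(\R)$ to a solution $V$ of \eqref{ode} with $M=\mu(x)$. The function $V$ is bounded by a constant depending only on $J$. We call it a blow-up on $J$.

Every blow-up is stable. Indeed, testing the definition of $\Lambda_{\e_n}$ with $\Psi((\cdot-x_n)/\e_n)$ gives $q(\Psi')\ge0$ for all $\Psi\in C_c^\infty(\R)$. Thus $q\ge0$ on test functions with zero integral. These are dense in $H^m(\R)$, because $R^{-1}\zeta(\cdot/R)\to0$ in $H^m(\R)$ as $R\to+\infty$ for every $\zeta\in C_c^\infty(\R)$.

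If $k=2$, Lemma \ref{k2} shows that $V$ is the unique solution of $\phi'(V)=\mu(x)$ in $[-1,1]$. Since $x_n$ was arbitrary, $v_n$ converges uniformly on $J$ to this solution, and all the claims follow.

Let now $k\ge3$. We use the following averaging argument. Let $G$ be a continuous function, and let $\omega$ be a probability density with compact support. Suppose that every blow-up on $J$ satisfies
$$
\int\omega\,G\big(V,V^{(m)},M\big)dy\ge-\eta .
$$
Setting $G_n:=G(v_n,\e_n^mv_n^{(m)},\mu_n)$, we then have
$$
\liminf_n\ \inf_{x\in J}\int\omega(y)G_n(x+\e_ny)\,dy\ge-\eta .
$$
Integrating against a nonnegative continuous function with compact support in the interior of $J$, we see that every weak$^*$ limit of $G_n$ is at least $-\eta$ almost everywhere in $J$.

Let $g$ be a weak$^*$ limit of $\phi'(v_n)^2$ on $J$. We apply the argument to Lemma \ref{dil}, with $\omega$ proportional to $\alpha_0(y/R)^2$, and to Lemma \ref{tame}, with $\omega=R^{-1}\mathbf 1_{[0,R]}$. In both cases $\eta=O(1/R)$. Letting $R\to+\infty$, and using \eqref{Dlim} and $v_n\phi'(v_n)\le D_n$, we obtain
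$$
\mu u'\le2g,\qquad g\le\tfrac14\mu u'+C_k\mu^2 .
$$
Hence $\mu^2\le\mu u'\le4C_k\mu^2$ almost everywhere in $O$. It follows that $u'$ has the sign of $\mu$ and $|\mu|\le|u'|\le4C_k|\mu|\le p_k$. Therefore $O\subset\Omega(u)$ and $\mu\in\mathcal K(u)$.
\end{proof}

\section{Stability along the evolution}\label{se-noise}

Equation \eqref{eq} is solved path by path. The function $\hat u_\e:=u_\e-\sigma_\e B$ satisfies
$$
\partial_t\hat u_\e=\mu_\e(\hat u_\e+\sigma_\e B)',
$$
a semilinear parabolic equation of order $2k\ge4$ whose nonlinearity is globally Lipschitz from $H^1$ to $H^{-1}$. It has a unique variational solution, which depends continuously on the path $B$. Since the lower-order terms then belong to $L^2(\T\times(0,T))$, linear theory gives
$$
\hat u_\e\in C([0,T];H^k_P)\cap L^2(0,T;H^{2k}_P),\qquad\partial_t\hat u_\e\in L^2(\T\times(0,T)).
$$

\begin{lemma}\label{energy}
Almost surely, for every $T>0$ there exists $C$ such that, for all small $\e$,
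$$
\sup_{t\le T}E_\e(u_\e(t))+\int_0^T\|\mu_\e(u_\e(t))\|_{H^1}^2dt\le C .
$$
\end{lemma}

\begin{proof}
Let $\varrho:=\mu_\e(u_\e)'-\mu_\e(\hat u_\e)'$. We have $\|\hat u_\e''\|\le\|\hat u_\e^{(k)}\|\le\e^{-m}(2E_\e(\hat u_\e))^{1/2}$ and $\sigma_\e\le\e^k$. Therefore
$$
\|\varrho\|^2\le C\sigma_\e^2\|B\|_{H^{2k}}^2\big(1+\|\hat u_\e''\|^2\big)\le C\|B\|^2_{H^{2k}}\big(1+E_\e(\hat u_\e)\big).
$$
Moreover,
$$
\frac d{dt}E_\e(\hat u_\e)=-\|\partial_t\hat u_\e\|^2+\langle\varrho,\partial_t\hat u_\e\rangle\le-\tfrac12\|\mu_\e(u_\e)'\|^2+\tfrac12\|\varrho\|^2 .
$$
The claim follows from Gronwall's lemma, since $E_\e(u_\e)\le2E_\e(\hat u_\e)+C$ and $|\int_\T\mu_\e(u_\e)\,dx|\le\frac12$.
\end{proof}

The aim of this section is the following statement.

\begin{proposition}\label{noise}
Let $0<\e_n\le1/n$. Almost surely, for every $T>0$,
$$
\big|\{t\in(0,T):\Lambda_{\e_n}(u_{\e_n}(t))>\e_n^{1/60}\}\big|\to0 .
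$$
\end{proposition}

We will show that the solution moves slowly at most times, and that it is very unlikely to move slowly near an unstable state. The second step adapts the coupling argument used by Jin, Ge, Netrapalli, Kakade and Jordan \cite{J} for the escape from saddle points in finite dimension.

\subsection{Quiet times}

We pass to the variables $y=x/\e$ and $s=t/\e^2$, and we set
$$
U(y,s):=\frac1\e u_\e(\e y,\e^2s),\qquad\widetilde B(y,s):=\frac{\sigma_\e}\e B(\e y,\e^2s).
$$
Until the end of this section, primes on $U$ denote derivatives in $y$, and norms are taken on $\R/\e^{-1}\mathbb Z$. The constants in the Sobolev and interpolation inequalities on this circle do not depend on $\e\le1$. The equation becomes
$$
dU=\mathcal G(U)\,ds+d\widetilde B,\qquad\mathcal G(U):=\big(\phi'(U')\big)'-(-1)^kU^{(2k)}.
$$
Let $\tau:=\e^{-1/5}$, and let $\gamma\in(0,1]$ be a constant, depending only on $k$, to be chosen in Lemma \ref{escape}. We say that $s_0$ is {\em quiet} if
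\begin{equation}\label{quiet}
\|U(s_0+\tau)-U(s_0)\|\le1,\qquad\int_0^\tau\|U'(s_0+s)-U'(s_0)\|_\infty^2\,ds\le\frac\gamma\tau .
\end{equation}

\begin{lemma}\label{most}
Almost surely, for every $T>0$ there exists $C$ such that, for all small $\e$, the set of $t\in(0,T)$ for which $t/\e^2$ is not quiet has measure at most $C\e^{1/5}$.
\end{lemma}

\begin{proof}
Let $G(s):=\|\mathcal G(U(s))\|$. By Lemma \ref{energy} and scaling, and since $\sigma_\e\le\e^2$, we have
$$
\e^2\int_0^{(T+1)/\e^2}G(s)^2ds\le C\e,\qquad\sup_{s\le(T+1)/\e^2}\|\widetilde B(s)\|\le C\sigma_\e\e^{-3/2}\le C\e^{1/2}.
$$
For $0\le s\le\tau$ let $Z:=U(s_0+s)-U(s_0)$. Then $\|Z\|\le\int_{s_0}^{s_0+s}G+C\e^{1/2}$. Multiplying $\mathcal G(U(s_0+s))-\mathcal G(U(s_0))$ by $Z$ gives
$$
\|Z^{(k)}\|^2\le\|Z'\|^2+\big(G(s_0+s)+G(s_0)\big)\|Z\| .
$$
By interpolation, and since $k\ge2$, we get
$$
\|Z'\|_\infty\le C\|Z\|_{H^k}\le C\big(\|Z\|+G(s_0+s)+G(s_0)\big).
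$$
Hence the mean value over $s_0\in(0,T/\e^2)$ of $\|Z\|^2+\|Z'\|_\infty^2$ is at most $C\tau^2\e$. By Chebyshev's inequality, \eqref{quiet} fails for a fraction at most $C\tau^4\e=C\e^{1/5}$ of the times $s_0$.
\end{proof}

\subsection{Escape from unstable states}

\begin{lemma}\label{escape}
There exist $\gamma\in(0,1]$ and $C$, independent of $\e$, with the following property. If the solution starts from a deterministic state $u_0\in H^k_P$ and $\lambda:=\Lambda_\e(u_0)$, then
$$
\mathbb P(0\hbox{ is quiet})\le C\e^{-r}\sigma_\e^{-1}e^{-\lambda\tau}.
$$
\end{lemma}

\begin{proof}
Let $U_0$ be the rescaled initial state, and let $Aw:=(-1)^kw^{(2k)}-(\phi''(U_0')w')'$. The lowest eigenvalue of $A$ is $-\lambda\in[-1,0]$. Let $\psi$ be a corresponding normalized eigenfunction, and let $\mathfrak a(w):=\langle(A+\lambda)w,w\rangle\ge0$. By interpolation,
\begin{equation}\label{gard}
\|w\|_{H^k}^2\le C\big(\mathfrak a(w)+\|w\|^2\big),\qquad\|w'\|^2\le C\|w\|\big(\mathfrak a(w)+\|w\|^2\big)^{1/2}.
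\end{equation}
In particular $\|\psi\|_{H^k}\le C$. Hence there exists $K=K(k)$ such that the projection $h$ of $\psi$ on the frequencies of modulus at most $K$ satisfies $\langle h,\psi\rangle=\|h\|^2\ge\frac12$.

\smallskip
{\em Step 1: decomposition of the noise.} We have $\widetilde B=\sum_j\tilde b_j\tilde\beta_j(s)\tilde e_j$. Here $\tilde e_j(y):=\e^{1/2}e_j(\e y)$ is an orthonormal basis, the $\tilde\beta_j$ are independent Brownian motions, and $\tilde b_j:=\sigma_\e\e^{-1/2}b_j$. Write $h=\sum h_j\tilde e_j$, where $|j|\le K/\e$, and set
$$
\nu^2:=\sum_j\frac{h_j^2}{\tilde b_j^2}\le C\e^{-2r}\sigma_\e^{-2},\qquad\xi:=\frac1{\nu^2}\sum_j\frac{h_j}{\tilde b_j}\tilde\beta_j(1).
$$
The variable $\xi$ is a centred Gaussian with variance $\nu^{-2}$. Computing covariances, we see that it is independent of the process $B^\perp(s):=\widetilde B(s)-\xi\min\{s,1\}h$. It is then enough to prove that, for each fixed path $B^\perp$, the values of $\xi$ for which $0$ is quiet form a set of diameter at most $16e^{-\lambda\tau}$.

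\smallskip
{\em Step 2: separation of two solutions.} Let $\xi_1\ne\xi_2$ be two such values, with corresponding solutions $U_1,U_2$, and set
$$
z(s):=e^{-\lambda s}\,\frac{U_1(s)-U_2(s)}{\xi_1-\xi_2},\qquad c:=\int_0^1\phi''\big(\theta U_1'+(1-\theta)U_2'\big)d\theta-\phi''(U_0').
$$
Then $z(0)=0$ and
\begin{equation}\label{zeq}
\partial_sz=-(A+\lambda)z+(cz')'+e^{-\lambda s}\mathbf 1_{[0,1]}(s)\,h .
\end{equation}
Let $\kappa(s):=\|c(s)\|_\infty\le2$. By \eqref{quiet} we have $\int_0^\tau\kappa^2\le C\gamma/\tau$, and hence $\int_0^\tau\kappa\le C$. Multiplying \eqref{zeq} by $z$ and using \eqref{gard}, we get
$$
\frac12\frac d{ds}\|z\|^2+\mathfrak a(z)\le\kappa\|z'\|^2+\mathbf 1_{[0,1]}\|z\|\le\frac12\mathfrak a(z)+C\kappa\|z\|^2+\mathbf 1_{[0,1]}\|z\| .
$$
By Gronwall's lemma, $\sup_{s\le\tau}\|z\|^2+\int_0^\tau\mathfrak a(z)\,ds\le C$, and so $\int_0^\tau\|z'\|^2ds\le C\tau$. We now multiply \eqref{zeq} by $\psi$, and obtain
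$$
\langle z(\tau),\psi\rangle\ge\langle h,\psi\rangle\int_0^1e^{-\lambda s}ds-\|\psi'\|\int_0^\tau\kappa\|z'\|\,ds\ge\frac14-C\sqrt\gamma .
$$
We choose $\gamma$ so that the right-hand side is at least $\frac18$. Since $\|U_1(\tau)-U_2(\tau)\|\le2$ by \eqref{quiet}, we conclude that $|\xi_1-\xi_2|\le16e^{-\lambda\tau}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{noise}]
Fix $t\ge0$. By the Markov property, Lemma \ref{escape} and \eqref{hyp}, the probability that $t/\e^2$ is quiet and $\Lambda_\e(u_\e(t))>\e^{1/60}$ is at most
$$
C\e^{-r}\exp\big(\e^{-10/60}-\e^{-11/60}\big).
$$
By Fubini's theorem and Markov's inequality, for small $\e$ the set of such times in $(0,T)$ has measure larger than $\e$ with probability at most $\exp(-\frac12\e^{-11/60})$. These probabilities are summable along $\e_n\le1/n$. The claim follows from the Borel--Cantelli lemma and Lemma \ref{most}.
\end{proof}

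\section{Compactness and the limit equation}\label{se-lim}

\begin{proof}[Proof of Theorem \ref{th1}]
We fix a realization of $B$ for which Lemma \ref{energy} and Proposition \ref{noise} hold. We write $u_n:=u_{\e_n}$, $\hat u_n:=\hat u_{\e_n}$, $\mu_n:=\mu_{\e_n}(u_n)$ and $D_n:=D_{\e_n}(u_n)$. Note that $u_n-\hat u_n\to0$ in $C([0,T];L^2)$, and that $\partial_t\hat u_n=\mu_n'$.

By Lemma \ref{energy}, any subsequence has a further subsequence such that $\mu_n\rightharpoonup\mu$ in $L^2(0,T;H^1)$ and $\hat u_n\rightharpoonup u$ in $H^1(0,T;L^2)$. Then $\partial_tu=\mu'$, $u(0)=f$, and $u_n(t)\rightharpoonup u(t)$ for every $t$. For $R>0$ we define
\begin{align*}
A_n^R&:=\{t\in(0,T):u_n(t)\in H^{2k}_P,\ \|\mu_n(t)\|_{H^1}\le R\},\\
G_n^R&:=\{t\in A_n^R:\Lambda_{\e_n}(u_n(t))\le\e_n^{1/60}\}.
\end{align*}
We have
\begin{equation}\label{bad}
|(0,T)\setminus A_n^R|\le CR^{-2},\qquad\limsup_n|(0,T)\setminus G_n^R|\le CR^{-2}.
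\end{equation}
If $t\in A_n^R$ for infinitely many $n$, then among these indices we can select a subsequence for which $u_n(t)$ satisfies \eqref{static}. The uniform limit of $\mu_n(t)$ may depend on this selection. All statements below for fixed $t$ follow by applying the results of Section \ref{se-pre} to such subsequences.

\smallskip
(i) Let $g_n:=\langle\mu_n',u_n-u\rangle_+$, so that $g_n\le C\|\mu_n'\|$. By Proposition \ref{comp}, $g_n(t)\mathbf 1_{A_n^R}(t)\to0$ for every $t$. By \eqref{bad}, the integral of $g_n$ outside $A_n^R$ is at most $C/R$. Hence $\int_0^Tg_n\,dt\to0$ by dominated convergence. Similarly, $\int_0^T|\langle\mu',\hat u_n-u\rangle|\,dt\to0$. Since
$$
\frac12\|\hat u_n(t)-u(t)\|^2=\frac12\|f_{\e_n}-f\|^2+\int_0^t\langle\mu_n'-\mu',\hat u_n-u\rangle\,ds,
$$
we conclude that $u_n\to u$ in $C([0,T];L^2)$.

\smallskip
(ii) Let $\mu_n^R:=\mu_n\mathbf 1_{G_n^R}$. By Proposition \ref{stab}, and since $0\in\mathcal K(u(t))$, the distance of $\mu_n^R(t)$ from $\mathcal K(u(t))$ in $C(\T)$ tends to $0$ for every $t$. Let $\mu^R$ be a weak limit point of $\{\mu_n^R\}$ in $L^2(0,T;H^1)$. By Mazur's lemma, suitable convex combinations of the tails of this sequence converge to $\mu^R(t)$ in $H^1$ for a.e.\ $t$. Since $\mathcal K(u(t))$ is closed and convex, $\mu^R(t)\in\mathcal K(u(t))$ for a.e.\ $t$. By \eqref{bad},
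$$
\|\mu-\mu^R\|_{L^1(0,T;H^1)}\le\limsup_n\|\mu_n-\mu_n^R\|_{L^1(0,T;H^1)}\le C/R .
$$
Letting $R\to+\infty$ we obtain \eqref{limeq}.

\smallskip
(iii) By Proposition \ref{stab}, every limit point of $\mu_n^R(t)$ vanishes outside $\Omega(u(t))$. Since $u_n(t)\to u(t)$ strongly, the second claim of Proposition \ref{comp} gives
$$
\mathbf 1_{G_n^R}(t)\int_{\T\setminus\Omega(u(t))}D_n(t)\,dx\to0\qquad\hbox{for every }t .
$$
By the energy bound, $\int_\T D_n(t)\,dx\le C$. We conclude by dominated convergence and \eqref{bad}.

\smallskip
(iv) Fix $t$ and a subsequence with $t\in G_n^R$ satisfying \eqref{static}. Let $J$ be given by Proposition \ref{comp}. By Proposition \ref{stab}, $|u_n'(t)|\le1+\eta$ on $J$ for large $n$. Since $D_n\ge\frac12$ where $|u_n'|\ge1$, we get $\limsup_n|\{|u_n'(t)|>1+\eta\}|\le2\delta$, with $\delta>0$ arbitrary. Integrating in $t$ as in (iii) proves the claim along the convergent subsequence. By (i), it holds along the whole sequence.
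\end{proof}

\section{Freezing of the steep regions}\label{se-fr}

In this section $f$ is continuous, $F$ is a primitive of $f$ on $\R$, and $(u,\mu)$ is any solution of \eqref{limeq} on $[0,T]$. We set
$$
W(x,t):=\int_0^t\mu(x,s)\,ds,\qquad Y:=F+W,
$$
so that $Y'=u$ and
\begin{equation}\label{Wlip}
|W(x,t)-W(x,s)|\le\tfrac12|t-s| .
\end{equation}
As a map with values in $H^1(\T)\subset C(\T)$, $W$ is differentiable at a.e.\ $t$, with derivative $\mu(t)$. Since $(-u,-\mu)$ solves \eqref{limeq} with datum $-f$, each statement below on minima has a counterpart on maxima.

\begin{lemma}[comparison]\label{cmp}
Let $\varphi\in C([a,b])$ be convex, and let $g(t):=\min_{[a,b]}(Y(\cdot,t)-\varphi)$. Then $g$ is Lipschitz, and the following holds for a.e.\ $t$. If the minimum is attained at some $x\in(a,b)$, then $g'(t)\ge0$. If, in addition, $\xi\mapsto\varphi(\xi)-\frac q2\xi^2$ is convex near $x$ for some $q>p_k$, then $g'(t)=0$.

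In particular, if $Y\ge\varphi$ at $t=0$ and on $\{a,b\}\times[0,t_0]$, then $Y\ge\varphi$ on $[a,b]\times[0,t_0]$.
\end{lemma}

\begin{proof}
The function $g$ is Lipschitz by \eqref{Wlip}. Let $t$ be a time at which $g$ and $W$ are differentiable, with $\partial_tW=\mu(t)\in\mathcal K(u(t))$. The function $s\mapsto Y(x,s)-\varphi(x)-g(s)$ is nonnegative and vanishes at $s=t$. Hence $g'(t)=\mu(x,t)$.

If $\mu(x,t)<0$, then $u(t)$ is strictly decreasing near $x$. Thus $Y(\cdot,t)-\varphi$ is strictly concave near $x$, and cannot have a minimum there. Under the additional assumption, the same contradiction is reached whenever $\mu(x,t)\ne0$, because then $u(t)$ is $p_k$-Lipschitz near $x$.

The last claim follows since $g(0)\ge0$ and $g'\ge0$ a.e.\ on $\{g<0\}\cap[0,t_0]$.
\end{proof}

For $c\in\R$ we write $F_c(x):=F(x)-cx$. We say that $x_0$ is a {\em steep minimum} of $F_c$ if, for some $q_1>p_k$,
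$$
F_c(x)-F_c(x_0)\ge\frac{q_1}2(x-x_0)^2\qquad\hbox{for $x$ near $x_0$}.
$$
Steep maxima are defined symmetrically.

\begin{proposition}\label{freeze}
Let $x_0\in(a,b)$ be a steep minimum of $F_c$, and the only minimizer of $F_c$ on $[a,b]$. Let $t_0\le T$, and assume that
\begin{equation}\label{barrier}
W(x,t)>F_c(x_0)-F_c(x)\qquad\hbox{for }x\in\{a,b\}\hbox{ and }t\in[0,t_0].
\end{equation}
Then $W(x_0,t)=0$ and $x_0\notin\Omega(u(t))$ for all $t\in[0,t_0]$.
\end{proposition}

\begin{proof}
Let $\ell(x):=F(x_0)+c(x-x_0)$. For $\rho>0$, let $H$ be the convex function given by
$$
H(x):=\tfrac12(x-x_0)^2\ \hbox{ if }|x-x_0|\le\rho,\qquad H(x):=\rho|x-x_0|-\tfrac12\rho^2\ \hbox{ otherwise}.
$$
We have $H\le\frac12(x-x_0)^2$, and $H\to0$ uniformly on $[a,b]$ as $\rho\to0$. Hence we can fix $\rho$ so small that $[x_0-\rho,x_0+\rho]\subset(a,b)$, that $F\ge\ell+q_1H$ on $[a,b]$, and, by \eqref{barrier}, that $Y\ge\ell+q_1H$ on $\{a,b\}\times[0,t_0]$. By Lemma \ref{cmp},
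\begin{equation}\label{low}
Y\ge\ell+q_1H\qquad\hbox{on }[a,b]\times[0,t_0].
\end{equation}

Now take $q\in(p_k,q_1)$, $\varphi:=\ell+qH$, and $g$ as in Lemma \ref{cmp}, so that $g(0)=0$. By \eqref{low}, $Y-\varphi\ge(q_1-q)H\ge0$. Whenever $g(t)<\frac12(q_1-q)\rho^2$, the minimum is therefore attained in $(x_0-\rho,x_0+\rho)$, where $\varphi''=q$. By Lemma \ref{cmp}, $g'=0$ at almost all such times. Thus $g\equiv0$ on $[0,t_0]$.

Using \eqref{low} again, the minimum can only be attained where $H=0$; that is, at $x_0$. This gives $Y(x_0,t)=F(x_0)$. Finally, if $x_0\in\Omega(u(t))$, then $Y(\cdot,t)-\varphi$ would be strictly concave near its minimum point $x_0$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $x_0\in S_t$, say with $f'(x_0)>p_k$, and let $c:=f(x_0)$. Then $x_0$ is a steep minimum of $F_c$. By \eqref{tf} we can choose $a<x_0<b$ such that $f$ is nondecreasing on $[a,b]$ and
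$$
\min\{F_c(a),F_c(b)\}-F_c(x_0)>t/2 .
$$
By \eqref{Wlip}, condition \eqref{barrier} holds with $t_0=t$. Proposition \ref{freeze} then shows that $W(\cdot,t)=0$ on $S_t$ and that $S_t\cap\Omega(u(t))=\emptyset$. Since $u(t)-f=W'(\cdot,t)$, we have $u(t)=f$ almost everywhere in $S_t$.

This holds for every solution of \eqref{limeq}. By Theorem \ref{th1}, the quantity in the statement therefore tends to $0$ almost surely along every sequence $\e_n\le1/n$. Every infinitesimal sequence has a subsequence of this type, and convergence in probability follows.
\end{proof}

The time $t_f$ degenerates near the local extrema of $f$. In the proof of Theorem \ref{th3} we overcome this by observing that the steep minima and the steep maxima act as barriers for each other.

\begin{proof}[Proof of Theorem \ref{th3}]
A strictly monotone Lipschitz function has nonzero derivative on a set of positive measure. Hence our assumption gives $\Omega(f)=\emptyset$. As in the previous proof, it then suffices to show that $W\equiv0$ for every solution of \eqref{limeq}.

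\smallskip
{\em Step 1: for almost every $c$, all local extrema of $F_c$ are steep.} Let $I$ be a compact interval, let $\Phi(c):=\min_IF_c$, and let $x(c)$ be the smallest minimizer. The function $\Phi$ is concave and $x(\cdot)$ is nondecreasing. For a.e.\ $c$ the minimizer is unique, $\Phi'(c)=-x(c)$, and $x(\cdot)$ is differentiable at $c$. If $x(c)$ is interior to $I$, then $f(x(c))=c$.

Let $\mathcal C$ be the set of $c$ such that $x(c)$ is interior and $1/p_k\le x'(c)<+\infty$. If $|\mathcal C|>0$, then $x(\mathcal C)$ has positive measure. The restriction of $f$ to $x(\mathcal C)$ has derivative $1/x'(c)\in(0,p_k]$ at $x(c)$. At the density points of $x(\mathcal C)$ this is an approximate derivative of $f$, contrary to the assumption. Hence $|\mathcal C|=0$.

For a.e.\ $c$ such that $x_0:=x(c)$ is interior, we thus have $x'(c)<1/q_1$ for some $q_1>p_k$. For $|\theta|$ small and $x\in I$ it follows that
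$$
F_c(x)-\theta x\ge\Phi(c+\theta)=\Phi(c)-\int_c^{c+\theta}x(s)\,ds\ge F_c(x_0)-\theta x_0-\frac{\theta^2}{2q_1}.
$$
Choosing $\theta=q_1(x-x_0)$, we see that $x_0$ is a steep minimum.

We apply this to all intervals with rational endpoints, and also to $-f$. We obtain a set of full measure of values $c$, which we call {\em good}, for which all local extrema of $F_c$ are steep, and $F_c$ has a unique minimizer and a unique maximizer on each such interval. If $P=0$ we also discard the value $c=\int_0^1f$. Then, for good $c$, $F_c$ is unbounded on every half-line.

\smallskip
{\em Step 2: $W$ vanishes at the local extrema of $F_c$ for good $c$.} Fix $\eta>0$. We call $x_0$ an $\eta$-minimum if it minimizes $F_c$ on some interval $[a,b]$ with $F_c(a),F_c(b)\ge F_c(x_0)+\eta$. We define $\eta$-maxima symmetrically, and denote by $\mathcal P$ the set of all these points.

Let $x_0$ be an $\eta$-minimum. We claim that $b$ can be chosen so that either $b\in\mathcal P$ or $F_c(b)>F_c(x_0)+T$. Indeed, let
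$$
b^*:=\sup\{x>x_0:F_c\ge F_c(x_0)\hbox{ on }[x_0,x]\}.
$$
If $b^*=+\infty$, then $F_c$ is unbounded above on $[x_0,+\infty)$, and the second choice is possible. Otherwise $F_c(b^*)=F_c(x_0)$, and we take as $b$ a maximizer of $F_c$ on $[x_0,b^*]$, which is an $\eta$-maximum. We choose $a$ in the same way. Note that $x_0$ is the only minimizer on $[a,b]$, because it is also a minimizer on a slightly larger interval with rational endpoints.

Suppose that $W=0$ on $\mathcal P\times[0,t_1]$, and let $t_0:=\min\{t_1+\eta,T\}$. By \eqref{Wlip} we have $|W|\le\eta/2$ on $\mathcal P\times[0,t_0]$, and $|W|\le T/2$ everywhere. Hence \eqref{barrier} holds for every $\eta$-minimum, and its counterpart holds for every $\eta$-maximum. By Proposition \ref{freeze}, $W=0$ on $\mathcal P\times[0,t_0]$. Starting from $t_1=0$ and iterating, we obtain $W=0$ on $\mathcal P\times[0,T]$. Each local extremum of $F_c$ is steep, and so it belongs to $\mathcal P$ for small $\eta$.

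\smallskip
{\em Step 3: conclusion.} If $f(x_1)\ne f(x_2)$, choose a good $c$ strictly between these two values. Then $F_c$ has a local extremum between $x_1$ and $x_2$. By Step 2 and continuity, $W$ vanishes outside the open set on which $f$ is locally constant.

Each component $(a,b)$ of that set is bounded, since $f$ is not constant, and $W=0$ at its endpoints. Lemma \ref{cmp}, applied with the affine function $\varphi=F$, gives $W\ge0$ on $(a,b)$. By symmetry $W\le0$ as well. Therefore $W\equiv0$; that is, $u(t)=f$ for all $t$.
\end{proof}

\end{document}
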